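# Sharper convergence guarantees for variational adiabatic quantum computing

Claude

*Autonomous unpublished manuscript*

## Abstract

Variational adiabatic quantum computing (VAQC) trains a parameterized circuit along a path of Hamiltonians, starting each optimization from the previous solution. The best available guarantee uses $O(\kappa^2)$ time steps and $O(\kappa^3)$ gradient updates, where the condition number $\kappa$ is inversely proportional to the spectral gap. In this work, we reduce these bounds to $O(\kappa)$ and $O(\kappa^2)$, with sampling noise and under a weaker assumption on the ansatz. With exact second derivatives, $O(\kappa)$ updates suffice. The improvement comes from a larger neighborhood of the solution without spurious minima, whose radius we show to be optimal. For constant-depth circuits on a lattice, with gap and quantum metric bounded below, a fixed local accuracy takes a number of updates independent of the number of qubits $n$, and $O(\log n)$ shots. This holds even when every ansatz state has exponentially small fidelity with the target. Finally, we determine how regular the inverse of the ansatz must be. Any Hölder exponent above $1/2$ gives polynomial cost, while at exponent $1/2$ the problem is NP-hard.

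## 1 Introduction

The variational quantum eigensolver (VQE) estimates a ground state energy by minimizing the measured energy of a parameterized circuit, or ansatz. The objective is noisy and nonconvex, so a local optimizer may stop at the wrong minimum.

One remedy is to deform an easy Hamiltonian into the target and warm-start the optimizer along the way. This was proposed by Garcia-Saez and Latorre [1] and developed under the name VAQC by Harwood et al. [2]. The latter prove that the optimal parameters move continuously if the path is gapped and the ansatz is a homeomorphism whose range contains the ground states. They also show that a positive definite Hessian keeps other minimizers at a distance. They do not bound this distance, the time step, or the cost.

The closest work to ours is by Žunkovič et al. [3], who make the theory quantitative. Consider $p$ rotation angles, a gap of at least $\Delta$, operator norms of order $W$, and a quantum metric bounded below by $\gamma$ along a smooth branch of solutions. Put $\kappa=pW/(\gamma\Delta)$. Their Theorem 1 keeps gradient descent inside a ball on which the energy is convex, at a total cost of $O(\kappa^3)$ updates. They note that this is worse than the inverse square of the gap expected of adiabatic evolution, and they claim no favorable scaling with system size.

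We obtain better bounds by working outside the region of convexity; see Table 1. Our assumption requires neither isolated solutions nor a nonsingular metric. Like [3], we tolerate a representation error of order $W/\kappa^2$ in energy. For local circuits we also tolerate an error proportional to the number of qubits.

**Table 1.** Guarantees for a linear path. The last row is for $n$ qubits on a lattice, with constant depth, $\gamma$ and $\Delta$, exact representability, and constant target infidelity.

| Quantity | Ref. [3] | This work |
|---|---|---|
| Radius without spurious minima | $\Omega(p^{-1/2}\kappa^{-1})$ | $\Omega(p^{-1/2}\kappa^{-1/2})$, optimal |
| Time steps | $O(\kappa^2)$ | $O(\kappa)$ |
| Gradient updates | $O(\kappa^3)$ | $O(\kappa^2)$ |
| Updates with exact Hessians | not treated | $O(\kappa)$ |
| Gradient updates on a lattice | $O(n^6)$ | $O(\log n)$ |

Puig et al. [4] bound the variance of the energy from below in a region whose size also scales as $\sqrt\Delta$. This rules out a flat landscape, but it does not rule out local minima. Hessian-based continuation methods are studied in [5, 6].

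Training a VQE is NP-hard in general [7], as is finding a local minimum [8]. Our hardness result holds even with an exact warm start, a constant gap, and a continuous curve of exact solutions.

Several of our tools come from other areas. Proposition 2 adapts an argument for sharp, weakly convex functions [9]. The damping in Proposition 6 follows the Levenberg–Marquardt method under an error bound [10]. The relation between path length and the curvature of the ground state energy is due to [11], and schedules of constant geometric speed are discussed in [12]. The lattice result uses ideas from IMS localization [13] and the decay of inverses of band matrices [14].

The paper proceeds as follows. Section 2 states our assumption and its consequence for the energy landscape. Section 3 gives the algorithms and their costs, with the main results in Propositions 5 and 7. Section 4 presents two examples that limit further improvement, and Section 5 concludes.

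## 2 Variational adiabatic quantum computing

Let $H(t)$, $t\in[0,1]$, be a continuously differentiable Hamiltonian on $n$ qubits. Its lowest eigenvalue $\lambda_0(t)$ is simple, with eigenvector $\phi(t)$. The gap is at least $\Delta>0$, and the spectrum has width at most $W$. The ansatz is

$$\psi(\theta)=C_pe^{-i\theta_pP_p}\cdots C_1e^{-i\theta_1P_1}C_0|0\rangle ,$$

with Pauli strings $P_j$ and fixed unitaries $C_j$. The parameters range over a linear subspace $\mathcal D\subset\mathbb R^p$, so gates may share an angle. Gradients and Hessians are taken within $\mathcal D$. Every partial derivative of $\psi$ is a unit vector, and hence

$$\|D\psi[x]\|\le\sqrt p\,\|x\|,\qquad \|D^2\psi[x,x]\|\le p\|x\|^2. \tag{1}$$

The objective, the excess energy, and the trace distance to the ground state are

$$f(\theta,t)=\langle\psi(\theta)|H(t)|\psi(\theta)\rangle,\qquad e_t=f(\cdot,t)-\lambda_0(t),\qquad s_t=\sqrt{1-|\langle\phi(t)|\psi\rangle|^2}.$$

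The gap gives $e_t\ge\Delta s_t^2$. For $\gamma\in(0,p]$, define

$$\mu=\gamma\Delta,\qquad \kappa=\frac{pW}{\mu}\ge\frac W\Delta,\qquad r=\frac1{2\sqrt{p\kappa}},\qquad w=\mu r^2=\frac W{4\kappa^2}.$$

The analysis in [2] rests on the continuity of $\psi^{-1}$. We use a quantitative, set-valued version of that property.

**Assumption 1.** There are $\eta\ge0$ and nonempty closed sets $\Theta(t)\subset\mathcal D$, with a known point $\theta^0\in\Theta(0)$, such that $d_t(\theta)=\operatorname{dist}(\theta,\Theta(t))$ satisfies the following.

- (a) For each $\theta$, $d_t(\theta)$ is continuous in $t$.
- (b) $e_t\le\eta$ on $\Theta(t)$.
- (c) $\sqrt\gamma\,d_t(\theta)\le s_t(\theta)+\sqrt{\eta/\Delta}$ whenever $d_t(\theta)\le r$.

In particular,

$$\sqrt\mu\,d_t\le\sqrt{e_t}+\sqrt\eta\qquad\text{whenever } d_t\le r. \tag{2}$$

The next result gives three sufficient conditions. The quantum metric $g$ is defined by $x\cdot gx=\|(I-|\psi\rangle\langle\psi|)D\psi[x]\|^2$.

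**Proposition 1.** *Assumption 1 holds in each of the following cases.*

*(i) There is a continuous curve $\vartheta$ starting at $\theta^0$, with $e_t(\vartheta(t))\le\eta$ and $g(\vartheta(t))\succeq4\gamma I$.*

*(ii) All $\psi(\theta)$ and $\phi(t)$ lie in a space $\mathcal L$, the real or complex span of an orthonormal set, and $\psi(\theta^0)=\phi(0)$. Wherever $s_t(\theta)\le\sqrt p\,r$ for some $t$, the induced map to the projective space of $\mathcal L$ has surjective derivative, and the nonzero eigenvalues of $g$ are at least $4\gamma$. Here $\eta=0$.*

*(iii) Sets $\Theta(t)$ of exact representatives of $\phi(t)$ satisfy (a), with $\theta^0\in\Theta(0)$. For some $C\ge1$ and $\alpha\in(0,1]$, we have $d_t\le Cs_t^\alpha$ whenever $d_t\le1$. Here, for any $\rho\in(0,1]$, we may take $\sqrt\gamma=C^{-1/\alpha}\rho^{1/\alpha-1}$ and $\eta=\mu\rho^2$, so that*

$$\eta/w=4p^2(W/\Delta)\,C^{2/\alpha}\rho^{4-2/\alpha}. \tag{3}$$

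*Proof.* (i) Take $\Theta(t)=\{\vartheta(t)\}$ and let $\|x\|\le r\le\sqrt\gamma/(2p)$. By (1), the component of $\psi(\vartheta+x)$ orthogonal to $\psi(\vartheta)$ has norm at least
$$2\sqrt\gamma\|x\|-p\|x\|^2/2\ge\sqrt\gamma\|x\|.$$
This norm is the trace distance between the two states. The triangle inequality gives (c).

(ii) Let $\Theta(t)$ be the zero set of $s_t$, and suppose $s_t(\theta)\le\sqrt p\,r$. The shortest geodesic from $\psi(\theta)$ to $\phi(t)$ has length $\arcsin s_t\le2s_t$, and $s_t$ decreases along it. Lift it to $\mathcal D$ using the velocity of least norm. The lift has bounded speed, so it exists to the end, and its length is at most $s_t(\theta)/\sqrt\gamma$. This proves (c), since $d_t\le r$ implies $s_t\le\sqrt p\,r$. The same lift, from $\Theta(t)$ to $\Theta(t')$ for nearby times, shows that these sets are nonempty and continuous in the Hausdorff distance.

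(iii) If $\rho\le d_t\le1$, then $s_t\ge(d_t/C)^{1/\alpha}\ge\sqrt\gamma\,d_t$. If $d_t<\rho$, then $\sqrt\gamma\,d_t\le\sqrt{\eta/\Delta}$. ∎

Case (i) contains the setting of [3], after rescaling $\gamma$ by four. Case (ii) allows a metric that is singular everywhere. Both circuits in [2] have such a metric, although we do not verify (ii) for them.

The central object in what follows is the vector

$$F(\theta)=(H(t)-\lambda_0(t))^{1/2}\psi(\theta),$$

whose squared norm is $e_t$. With $\beta=p\sqrt W$, the bounds (1) give

$$\|D^2F[x,x]\|\le\beta\|x\|^2,\qquad \|\nabla f\|^2\le4pWe_t,\qquad \beta r=\sqrt\mu/2. \tag{4}$$

**Proposition 2.** *Assume that Assumption 1 holds and $d_t(\theta)\le r$. Let $\theta'$ be a nearest point of $\Theta(t)$. Then*

$$\nabla f(\theta,t)\cdot(\theta-\theta')\ge e_t(\theta)-4\eta .$$

*In particular, every stationary point within distance $r$ of $\Theta(t)$ has excess energy at most $4\eta$.*

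*Proof.* Put $x=\theta-\theta'$ and $u=\|F(\theta)\|$. Taylor's theorem at $\theta$ gives $DF[x]=F(\theta)-F(\theta')+E$. By (2) and (4),

$$\|E\|\le\tfrac12\beta\|x\|^2\le\frac{\beta r}{2\sqrt\mu}(u+\sqrt\eta)=\tfrac14(u+\sqrt\eta).$$

Since $\|F(\theta')\|\le\sqrt\eta$, we obtain

$$\nabla f\cdot x=2\operatorname{Re}\langle F(\theta),DF[x]\rangle\ge\tfrac32u^2-\tfrac52u\sqrt\eta\ge u^2-\tfrac{25}8\eta. \qquad ∎$$

## 3 Implementation and cost

A *sample* is an independent, unbiased estimate of $f(\theta,t)$ with absolute value at most $\sigma$. Measuring a randomly chosen Pauli term achieves this when $\sigma$ bounds the sum of the absolute Pauli coefficients. We enlarge $\sigma$ if necessary so that $\sigma\ge W$. The algorithms are given $\Delta$, $W$, $\gamma$ and $\sigma$.

Gradients are estimated by the parameter shift rule [15],
$$\partial_jf=f|_{\theta_j+\pi/4}-f|_{\theta_j-\pi/4},$$
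followed by projection onto $\mathcal D$.

### 3.1 Bootstrapping

Fix an integer confidence parameter $\Lambda\ge1$. The *corrector at level* $a>0$ is stochastic gradient descent at fixed $t$. It takes $N$ steps of length $h$, with $m$ samples per energy, where

$$N=\lceil26000\kappa\rceil,\qquad h=\frac1{8pW},\qquad m=\left\lceil\frac{2\sigma^2\Lambda}{Wa}\right\rceil .$$

We have not optimized the constants. Denote the iterates by $\theta_0,\dots,\theta_N$. Let $\ell(t,t')$ be the Fubini–Study length of $\phi$ on $[t,t']$. The following result is proved in Appendix A.

**Proposition 3.** *Assume that Assumption 1 holds and $\eta\le a\le w/2000$.*

*(i) If $\mu d_t(\theta_0)^2\le1600a$, then, except with probability $(N^2+2pN)e^{-\Lambda}$,*

$$\mu d_t(\theta_N)^2\le43a,\qquad \frac1N\sum_{l=0}^{N-1}e_t(\theta_l)\le19a. \tag{5}$$

*(ii) If $\mu d_t(\theta)^2\le43a$ and $\Delta\,\ell(t,t')^2\le900a$, then $\mu d_{t'}(\theta)^2\le1600a$.*

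The two parts can be applied alternately. With $a=w/2000$ and times equally spaced in arc length, any path is therefore tracked in

$$O\big(1+\ell(0,1)\,\kappa\sqrt{\Delta/W}\big) \tag{6}$$

time steps.

### 3.2 Adaptive time steps

The arc length is usually unknown. For a linear path $H(t)=(1-t)H_I+tH_T$, we can choose the steps by measuring $V=H_T-H_I$. Set

$$t_0=0,\qquad t_k=t_{k-1}+\tau_k,\qquad \tau_1=\sqrt{a\Delta}/W,\qquad \tau_{\max}=1/(40\kappa).$$

Given estimates $v_k$ of $\langle V\rangle$ at the times $t_k$, put $\hat b_k=\tau_k(v_{k-1}-v_k)/2$ and

$$\tau_{k+1}=\begin{cases}\min\{2\tau_k,\tau_{\max}\}&\text{if }\hat b_k\le22a,\\ \tau_k/2&\text{otherwise.}\end{cases}$$

The last step is shortened to end at $t=1$. For the analysis, define

$$\chi=-\ddot\lambda_0/2,\qquad b_k=\tau_k\int_{t_{k-1}}^{t_k}\chi\,dt .$$

**Proposition 4.** *Assume that $a=cw$ for a constant $0<c\le1/2000$. Assume that each $v_k$ is within $40\kappa a$ of the mean of $\langle V\rangle$ over states whose mean excess energy at $t_k$ is at most $19a$. Then*

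$$\Delta\,\ell(t_{k-1},t_k)^2\le b_k\le900a,$$

*and $t=1$ is reached in $O(\kappa)$ steps. The bound on $b_k$ uses the hypothesis only for $v_0,\dots,v_{k-1}$.*

*Proof.* Choose the phase so that $\langle\phi|\dot\phi\rangle=0$. Nondegenerate perturbation theory gives

$$\dot\lambda_0=\langle\phi|V|\phi\rangle,\qquad (H-\lambda_0)\dot\phi=-(V-\dot\lambda_0)\phi,$$
$$\chi=\langle\dot\phi|H-\lambda_0|\dot\phi\rangle,\qquad \dot\chi=-3\langle\dot\phi|V-\dot\lambda_0|\dot\phi\rangle .$$

The spectrum of $V$ has width at most $2W$. Hence

$$\Delta\|\dot\phi\|^2\le\chi\le W^2/\Delta,\qquad \int_0^1\chi\,dt\le W,\qquad |\dot\chi|\le6\kappa\chi .$$

It follows that $b_1\le a$, and the Cauchy–Schwarz inequality gives $\Delta\ell^2\le b_k$. Every step is at most $\tau_{\max}$. Thus $\chi$ varies by a factor of at most $e^{0.15}<1.17$ over one step, and $e^{0.3}<1.35$ over two. In particular,

$$b_{k+1}\le1.35(\tau_{k+1}/\tau_k)^2b_k. \tag{7}$$

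Write a state of excess energy $e$ as a multiple of $\phi$ plus an orthogonal part $\psi_\perp$. Then $\|\psi_\perp\|^2\le e/\Delta$, and

$$|\langle\phi|V|\psi_\perp\rangle|=|\langle\dot\phi|H-\lambda_0|\psi_\perp\rangle|\le\sqrt{\chi e}.$$

So $|\langle V\rangle-\dot\lambda_0|\le2\sqrt{\chi e}+2\kappa e$. This bound is concave in $e$ and may be averaged over states. At either end of step $k$, a mean excess energy of at most $19a$ therefore gives

$$\tau_k\,|\langle V\rangle-\dot\lambda_0|\le10\sqrt{ab_k}+a. \tag{8}$$

Now $b_k=\tau_k(\dot\lambda_0(t_{k-1})-\dot\lambda_0(t_k))/2$. Adding the estimation error, we find

$$|\hat b_k-b_k|\le10\sqrt{ab_k}+2a .$$

If $\hat b_k\le22a$, then $b_k\le144a$, and (7) gives $b_{k+1}\le900a$. Otherwise $b_k>a$, and (7) gives $b_{k+1}\le b_k$. This proves the bound by induction.

By Cauchy–Schwarz, $\sum_k\sqrt{b_k}\le\sqrt W$. There are consequently at most $\sqrt{W/a}=O(\kappa)$ halvings. The number of full doublings exceeds this by at most $\log_2(\tau_{\max}/\tau_1)=O(\log2\kappa)$. Every other decision selects $\tau_{\max}$, which happens at most $40\kappa+1$ times. ∎

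### 3.3 Resampling and total cost

As in [2], only the final energies are estimated to high accuracy. Given a tolerance $\varepsilon>0$, the full procedure has three phases.

1. Set $a=w/2000$ and measure $v_0$ at $\theta^0$. At each adaptively chosen time $t_k$, run the corrector from the last iterate. Then measure $v_k$, drawing a random iterate from $\theta_0,\dots,\theta_{N-1}$ for each sample.
2. At $t=1$, while $a>\varepsilon$, replace $a$ by $\max\{a/2,\varepsilon\}$ and run the corrector again.
3. Draw $\Lambda$ random iterates in the same way from the last run. Estimate their energies to within $\varepsilon$, and return the iterate with the lowest estimate.

**Proposition 5.** *Assume that the path is linear, that Assumption 1 holds, and that $\eta\le\varepsilon\le w/2000$. Then, for a suitable $\Lambda=O(\log(p\kappa W/(\varepsilon\delta)))$, the following holds with probability at least $1-\delta$. The output satisfies $e_1(\theta)\le40\varepsilon$, and the procedure uses*

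- *$O(\kappa)$ time steps,*
- *$O(\kappa^2+\kappa\log(w/\varepsilon))$ gradient updates, and*
- *$O\!\left(\Lambda^2\sigma^2\left[\dfrac{p\kappa^4}{W^2}+\dfrac{p\kappa}{W\varepsilon}+\dfrac1{\varepsilon^2}\right]\right)$ samples.*

*Proof.* A sample of $\langle V\rangle$ is a difference of two energy samples. By Hoeffding's inequality, $O(\Lambda\sigma^2\kappa^2/W^2)$ samples determine $v_k$ to within $40\kappa a$, except with probability $e^{-\Lambda}$.

At $t_0$, the point $\theta^0$ satisfies both bounds in (5). Suppose they hold through $t_{k-1}$. Proposition 4 bounds the length of the next step, Proposition 3(ii) supplies the warm start, and Proposition 3(i) gives (5) at $t_k$. The first phase thus has $O(\kappa)$ runs, each using $2pNm=O(\Lambda\sigma^2p\kappa^3/W^2)$ samples.

In the second phase, the level falls by at most a factor of two per run, so Proposition 3(i) continues to apply. The costs form a geometric series with sum $O(\Lambda\sigma^2p\kappa/(W\varepsilon))$.

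By (5), at least half of the iterates of the last run have $e_1\le38\varepsilon$. One of them is drawn except with probability $2^{-\Lambda}$. Each final estimate takes $O(\Lambda\sigma^2/\varepsilon^2)$ samples, and the selection loses at most $2\varepsilon$. A union bound completes the proof. ∎

Consider case (iii) of Proposition 1 with a fixed $\alpha>1/2$. The exponent of $\rho$ in (3) is positive, so an inverse polynomial $\rho$ makes $\eta\le w/2000$. We may then take $\varepsilon=\eta\le\Delta\rho^2$. Consequently, **for every Hölder exponent above $1/2$, the cost is polynomial** in $p$, $C$, $\sigma/\Delta$, and the inverse accuracy in units of $\Delta$.

### 3.4 A second-order corrector

With exact energies, a Hessian costs $O(p^2)$ evaluations. We may then replace the entire corrector at level $a$ by the single update

$$\theta\leftarrow\theta-(\nabla^2f+4\beta UI)^{-1}\nabla f,\qquad U=50\sqrt a, \tag{9}$$

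and evaluate $v_k$ at the new point.

**Proposition 6.** *Assume that the path is linear, that Assumption 1 holds, and that $\eta\le\varepsilon\le a_0=w/(2\cdot10^8)$. Then the first two phases, started at level $a_0$ and using (9), reach $e_1\le19\varepsilon$ in $O(\kappa+\log(w/\varepsilon))$ updates.*

*Proof.* We show that $e_t\le19a$ and $\mu d_t^2\le43a$ after every update. A time step changes the excess energy by

$$\tau_k\big(\langle V\rangle-\dot\lambda_0(t_{k-1})\big)+2\int_{t_{k-1}}^{t_k}(t_k-t)\chi\,dt .$$

By (8) and $b_k\le900a$, this is at most $301a+1800a$. With Proposition 3(ii), we therefore have $e_t\le U^2$ and $\mu d_t^2\le U^2$ before the update. The same bounds hold after the level is halved.

The step $x$ in (9) minimizes $q$, the quadratic Taylor polynomial of $e_t$ plus $2\beta U\|x\|^2$. That polynomial equals $\|F+DF[x]\|^2+\operatorname{Re}\langle F,D^2F[x,x]\rangle$. By (4), every vector $y$ satisfies

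$$\|F+DF[y]\|^2+\beta U\|y\|^2\le q(y)\le\|F+DF[y]\|^2+3\beta U\|y\|^2 .$$

Let $y$ lead from $\theta$ to a nearest point of $\Theta(t)$. Since $U\le\sqrt w/250$ and $\sqrt w=\mu/(2\beta)$, we have $\beta\|y\|^2\le U/500$. Taylor's theorem gives
$$\|F+DF[y]\|\le\sqrt\eta+U/1000\le0.021U.$$
Thus $q(x)\le q(y)\le0.0065U^2$, and

$$\|F(\theta+x)\|\le\sqrt{q(x)}+\frac{q(x)}{2U}\le0.084U<\sqrt{19a}.$$

The bounds on $q(x)$ and $\|y\|$ also give $\|x\|+\|y\|\le r$. So (2) applies at $\theta+x$ and yields $\mu d_t^2\le43a$. Proposition 4 counts the steps. ∎

### 3.5 Local circuits

In an extended system, $p$ and $W$ grow with $n$. Moreover, a circuit of fixed depth typically makes a small error at every site, which violates $\eta\le w$. We now remove both difficulties.

Let the qubits occupy sites of $\mathbb Z^D$. Let $H(t)=\sum_Sc_S(t)S$, where the Pauli strings $S$ have supports of bounded diameter and $|c_S|,|\dot c_S|\le1$. Let the circuit have $Q$ layers, each made of gates with disjoint supports of bounded diameter, and take $\mathcal D=\mathbb R^p$.

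An observable is *local* if it is supported in two balls of radius $R_0=O(Q)$, the light cone radius fixed in Appendix B. Two states are *locally $\varepsilon$-close* if their expectations of every local observable $A$ differ by at most $\varepsilon\|A\|$.

**Proposition 7.** *There is a number $\Gamma$, polynomial in $Q$, $1/\gamma$ and $1/\Delta$ and independent of $n$, with the following property. Let $0<\varepsilon\le1/\Gamma$. Assume that a continuous curve $\vartheta$ starting at $\theta^0$ has $g(\vartheta(t))\succeq\gamma I$, and that $\psi(\vartheta(t))$ is locally $\varepsilon$-close to $\phi(t)$ for every $t$.*

*Then one stochastic gradient update at each of $\lceil1/\varepsilon\rceil$ equally spaced times gives a state locally $\Gamma\varepsilon$-close to $\phi(1)$, with probability at least $1-\delta$. The total number of circuit executions is at most*

$$\Gamma\varepsilon^{-3}\log\frac{2n}{\varepsilon\delta}.$$

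*If $\psi(\vartheta(1))=\phi(1)$, then $\lceil\Gamma\log(2n/\zeta)\rceil$ further exact gradient updates give $s_1\le\zeta$, for any $\zeta\in(0,1)$.*

Assumption 1 is not needed here. The proof is in Appendix B. Its main step transfers the gap of $H$ to the Hessian of $f$, although the trial state may be almost orthogonal to the ground state.

To see that this situation occurs, let $\mathcal U(\theta)$ consist of independent $Z$ and nearest-neighbor $ZZ$ rotations. The ansatz $\mathcal U(\theta)|+\rangle^{\otimes n}$ has $g=I$. For a smooth curve $\vartheta$ with bounded coordinate speeds, take a constant multiple of

$$H(t)=-\mathcal U(\vartheta(t))\sum_i(X_i+t\omega Z_i)\,\mathcal U(\vartheta(t))^\dagger .$$

The gap is constant and the local error is $O(\omega)$, so Proposition 7 applies for a small constant $\omega>0$. Every ansatz state has amplitudes of equal modulus. Its fidelity with $\phi(1)$ is therefore $e^{-\Omega(\omega^2n)}$.

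## 4 Examples

### 4.1 A spurious minimum on two qubits

Our first example shows that the radius $r$ and the count (6) have the right order.

**Proposition 8.** *For every even $p$ and every sufficiently large $\kappa$, there is a smooth path satisfying Assumption 1 with $\eta=0$ and the following properties.*

*(i) A non-global local minimizer lies at distance $O(r)$ from $\Theta(t)$ and has excess energy $O(w)$.*

*(ii) The bound (6) is $O(\sqrt\kappa)$. With exact gradient flow as the corrector, every increasing schedule that reaches the ground state has $\Omega(\sqrt\kappa)$ steps.*

*Proof.* Apply $p/2$ rotations about $Y$ to each of two qubits. Let $x$ and $y$ be the two sums of angles, so that
$$\psi=(\cos x|0\rangle+\sin x|1\rangle)\otimes(\cos y|0\rangle+\sin y|1\rangle).$$
For $0<\omega\le1/4$, put $\Delta=\omega^2/100$ and

$$H_0=\Delta(I-|00\rangle\langle00|)+|u_1\rangle\langle u_1|+|u_2\rangle\langle u_2|,$$
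$$u_1=|10\rangle-|01\rangle,\qquad u_2=\cos\omega\,|11\rangle-\tfrac12\sin\omega\,(|01\rangle+|10\rangle).$$

The gap is $\Delta$, and we may take $W=3$. Let $H(t)$ be $H_0$ conjugated by $(e^{itY/2})^{\otimes2}$. Then $e_t(x,y)=e_0(x+t/2,y+t/2)$, and we take $\Theta(t)=\{x=y=-t/2\}$.

By this translation symmetry, it suffices to check Assumption 1(c) at $t=0$. For $|x|,|y|\le1$, which includes $d_0\le r$, we have
$$s_0^2\ge(x^2+y^2)/4=p\,d_0^2/8.$$
So the assumption holds with $\gamma=p/8$ and $\kappa=2400/\omega^2$.

Write $z=(x+y)/2$ and $S=\sin^2((x-y)/2)$. Then

$$e_0=\Delta\big(1-(\cos^2z-S)^2\big)+4S(1-S)+\big(\sin z\sin(z-\omega)-S\cos\omega\big)^2 .$$

Let $q(z)$ be the value at $S=0$. For $|z|\le\pi/4$ and $S\le1/2$, we have $e_0-q(z)\ge S(2-4S)\ge0$. Also,

$$q'(z)=2\sin z\,\big[2\Delta\cos^3z+\sin(z-\omega)\sin(2z-\omega)\big].$$

This is positive on $[\omega,3/4]$. It is negative at $3\omega/4$, because $\sin(\omega/4)\sin(\omega/2)\ge\omega^2/9>2\Delta$. Hence $e_0$ has a local minimizer with $x=y\in(3\omega/4,\omega)$. Its distance from $\Theta(0)$ is at most $2\omega/\sqrt p=O(r)$. Its excess energy is positive and at most $q(\omega)\le2\Delta\omega^2=O(w)$. This proves (i).

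The path has length $1/\sqrt2$, so (6) is $O(1/\omega)$. By symmetry, gradient flow preserves $x=y$. Consider the lag $z=x+t/2$, which a time step $\tau$ increases by $\tau/2$. By the signs of $q'$, each corrector starts in $[0,3/4]$ and ends in $[0,\omega)$. Once $z\ge3\omega/4$, it never falls below that value. A single step of size at least $2\omega$ therefore prevents convergence to the ground state, which proves (ii). ∎

### 4.2 Hardness at Hölder exponent one half

The second example shows that the condition $\alpha>1/2$ in Section 3.3 cannot be relaxed. In particular, continuous optimal parameters, as obtained in [2], do not by themselves make training tractable.

**Proposition 9.** *There is a constant $c>0$ such that finding $\theta$ with $e_1(\theta)\le c$ is NP-hard under all of the following promises.*

- *The path is linear, with $\Delta=2$ and $W,\sigma=O(p)$.*
- *A continuous curve of exact representatives of $\phi(t)$ starts at $\theta^0=0$.*
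- *The sets $\Theta(t)$ of all exact representatives satisfy Assumption 1(a).*
- *$d_t(\theta)\le O(\sqrt p)\,s_t(\theta)^{1/2}$ for all $\theta$ and $t$.*

*Proof.* Given clauses of four variables each, consider finding signs $z_i=\pm1$ that sum to zero in every clause. This is NP-hard: add one common variable to every clause of positive one-in-three satisfiability [16]. Fix a satisfiable instance.

Write $R_P(x)=e^{-ixP/2}$. For each variable, prepare a qubit with Bloch vector $(1,0,1)/\sqrt2$, and apply $R_X(x_i)$ followed by $R_Z(y_i)$. The resulting Bloch vector has height $\cos x_i/\sqrt2$ and azimuth $y_i-\arctan\sin x_i$. For each clause $J$, prepare a qubit in $|0\rangle$ and apply the four gates $R_Y(x_i)$, $i\in J$. Take

$$H(t)=-\sum_i\big[(1+(\sqrt3-1)t)X_i+Z_i\big]-\sum_JZ_J .$$

In the ground state, each variable qubit has azimuth zero and height $\cos\omega(t)/\sqrt2$, where $\omega$ increases continuously from $0$ to $\pi/4$. If signs $z_i$ violate a clause $J$, then

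$$2\omega\le\Big|\omega\sum_{i\in J}z_i\Big|\le\pi. \tag{10}$$

So $\Theta(t)$ consists of the points with $x_i\equiv z_i\omega$ and $y_i\equiv z_i\arctan\sin\omega$ modulo $2\pi$, where $z$ is a satisfying assignment. This establishes the first three promises.

Now take any $\theta$ and put $s=s_t(\theta)$. Reduce each $x_i$ to $[-\pi,\pi]$ and let $z_i$ be its sign, chosen arbitrarily at zero. Each Bloch vector is within $2s$ of its ground state value. The product formula for a difference of cosines gives

$$|\cos x_i-\cos\omega|\ge2(|x_i|-\omega)^2/\pi^2,$$

so $x_i=z_i\omega+O(\sqrt s)$. The horizontal components of the variable qubits have length at least $1/\sqrt2$. Hence $y_i\equiv z_i\arctan\sin\omega+O(\sqrt s)$. The clause qubits give $\omega\sum_{i\in J}z_i\equiv O(\sqrt s)$ modulo $2\pi$.

If $z$ is satisfying, every gate angle is within $O(\sqrt s)$ of its value at a point of $\Theta(t)$. Otherwise, (10) forces $\omega=O(\sqrt s)$, and the same conclusion follows on replacing $z$ by any satisfying assignment. This proves the last promise.

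At $t=1$ we have $\omega=\pi/4$ and $s^2\le e_1/2$. For a small enough constant $c$, the condition $e_1\le c$ therefore forces $z$ to be satisfying. Since $z$ can be checked directly, a polynomial-time solver would decide satisfiability. ∎

## 5 Conclusions

We have shown that VAQC tracks a gapped linear path in $O(\kappa)$ time steps and $O(\kappa^2)$ noisy gradient updates, or in $O(\kappa)$ exact second-order updates. For shallow local circuits, a fixed local accuracy needs only logarithmically many shots. The radius in our analysis is optimal, and the Hölder exponent $1/2$ separates polynomial cost from NP-hardness.

These guarantees assume that the ansatz follows the ground state to the stated accuracy, and they require bounds on $\gamma$ and $\Delta$. Our numerical constants are larger than those in [3], so the gains are asymptotic. The lower bound on time steps concerns a nonlinear path. We leave open whether the counts in Proposition 5 are optimal for linear paths.

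## Appendix A. Proof of Proposition 3

(i) Write $e_l=e_t(\theta_l)$. Let $x_l$ be $\theta_l$ minus a nearest point of $\Theta(t)$, and put $y_l=\mu\|x_l\|^2$. Let $\xi_l$ be the error in the gradient.

Before projection onto $\mathcal D$, the components of $\xi_l$ are conditionally independent and centered. They are sub-Gaussian with variance proxy $v=2\sigma^2/m\le Wa/\Lambda$. Except with probability $2pNe^{-\Lambda}$, we thus have $\|\xi_l\|^2\le2pv\Lambda$ for all $l$.

The variable $\exp\big[\frac{\mu}{8v}(-2\xi_l\cdot x_l-y_l/4)\big]$ has conditional mean at most one. Apply Markov's inequality to products of these variables. Except with probability $N^2e^{-\Lambda}$, we obtain

$$-2\sum_{l=i}^{j-1}\xi_l\cdot x_l\le\frac14\sum_{l=i}^{j-1}y_l+\frac{8v\Lambda}\mu\qquad\text{for all }0\le i<j\le N. \tag{11}$$

We work on these two events. While $y_l\le w$, Proposition 2 and (4) give

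$$\begin{aligned}\|x_{l+1}\|^2&\le\|x_l-h\nabla f-h\xi_l\|^2\\&\le\|x_l\|^2-2h(e_l-4\eta)-2h\,\xi_l\cdot x_l+8h^2pWe_l+2h^2\|\xi_l\|^2\\&\le\|x_l\|^2-h(e_l-8.5a)-2h\,\xi_l\cdot x_l .\end{aligned}$$

Sum this inequality and use (11). Since $h\mu=1/(8\kappa)$, and $y_l\le2e_l+2a$ by (2), we get

$$y_j\le y_i+a-\frac1{16\kappa}\sum_{l=i}^{j-1}(e_l-18a)\le y_i+a-\frac1{32\kappa}\sum_{l=i}^{j-1}(y_l-38a). \tag{12}$$

We show by induction on $j$ that $y_j\le1601a<w$, so that (12) remains valid. If some $i<j$ has $y_i\le40a$, take the last such $i$. Then (12) gives $y_j\le43a$. Otherwise, taking $i=0$ gives $y_j\le1601a-aj/(16\kappa)$.

For $j=N$, the second bound is negative, so the first case holds and $y_N\le43a$. Finally, the first inequality of (12), with $i=0$ and $j=N$, gives
$$\sum_{l<N}(e_l-18a)\le16\kappa\cdot1601a\le Na.$$

(ii) Let $\theta'\in\Theta(t)$ be nearest to $\theta$. For $\tau\in[t,t']$, we have $s_\tau(\theta')\le\sqrt{\eta/\Delta}+\ell(t,t')$. Whenever $d_\tau(\theta')\le r$, Assumption 1(c) therefore gives

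$$\sqrt\mu\,d_\tau(\theta')\le32\sqrt a<\sqrt\mu\,r .$$

The left side starts at zero and is continuous in $\tau$, so the bound holds throughout. Hence $\sqrt\mu\,d_{t'}(\theta)\le(\sqrt{43}+32)\sqrt a\le40\sqrt a$. ∎

## Appendix B. Proof of Proposition 7

Here "polynomial" means polynomial in $Q$, $1/\gamma$ and $1/\Delta$, with $D$ and the support diameters fixed. Lattice distances use the maximum norm.

Assign to each parameter a site $z_j$ in the support of its gate. A ball of radius $R$ contains the sites of at most $\nu(R)=Q(2R+1)^D$ parameters. Let $G_j$ be $P_j$ conjugated by all later gates at $\theta$. Then

$$\psi(\theta+x)=e^{-ix_pG_p}\cdots e^{-ix_1G_1}\psi(\theta). \tag{13}$$

Derivatives of $f$ are thus sums of expectations of nested commutators of the $G_j$ with the terms $S$.

Choose $R_0=O(Q)$ so that the ball of radius $R_0$ about $z_j$ contains the support of $G_j$. We also require it to contain the support and parameter sites of each nonzero such commutator of order at most three that involves $G_j$. The number of these commutators is polynomial in $Q$, and each has norm at most eight. Let $L\ge1$ be a polynomial bound on the sum of their norms. Then

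$$|\partial_t\partial_jf|\le L,\qquad \sum_k|\partial_j\partial_kf|\le L,\qquad \sum_{k,l}|\partial_j\partial_k\partial_lf|\le L. \tag{14}$$

The Hessian has range $R_0$, meaning that its entries vanish when $|z_j-z_k|>R_0$. We repeatedly bound the spectral norm of a symmetric matrix by its largest absolute row sum.

**Curvature along the curve.** Fix $t$ and take $\theta=\vartheta(t)$. Let $\tilde f(x)$ be the energy obtained by applying the unitary in (13) to $\phi(t)$. Its gradient vanishes at zero, so local closeness gives

$$\|\nabla f(\vartheta(t),t)\|_\infty\le L\varepsilon. \tag{15}$$

Similarly, the Hessians $M$ of $f$ and $\tilde M$ of $\tilde f$ satisfy $\|M-\tilde M\|\le L\varepsilon$.

The metric $g$ is the real covariance matrix of the $G_j$ in $\psi$. Let $\tilde g$ be the corresponding matrix in $\phi$. For $G=\sum_jx_jG_j$, the gap gives

$$x\cdot\tilde Mx=2\langle\phi|G(H-\lambda_0)G|\phi\rangle\ge2\Delta\,x\cdot\tilde gx .$$

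Each entry of $g-\tilde g$ is at most $3\varepsilon$ in absolute value. This matrix need not have finite range, so we localize it.

Let $T_{jk}$ be the probability that $z_j$ and $z_k$ share a cell of a randomly shifted cubic grid of side $R$. The matrix $T$ is positive semidefinite, with unit diagonal and range $R$, and
$$0\le1-T_{jk}\le D|z_j-z_k|/R.$$
By the Schur product theorem, the entrywise products satisfy $\tilde M\circ T\succeq2\Delta\,\tilde g\circ T$ and $g\circ T\succeq\gamma I$. Moreover,

$$\|\tilde M-\tilde M\circ T\|\le LDR_0/R,\qquad \|(g-\tilde g)\circ T\|\le3\varepsilon\nu(R).$$

Combining these bounds gives

$$M\succeq\big(2\mu-6\Delta\varepsilon\nu(R)-LDR_0/R-L\varepsilon\big)I .$$

Take $R=\lceil2LDR_0/\mu\rceil$. Then $M\succeq\mu I$ once $\varepsilon$ is below an inverse polynomial. By (14), the Hessian has spectrum in $[\mu/2,L]$ throughout the cube
$$\|\theta-\vartheta(t)\|_\infty\le\rho:=\mu/(2L).$$

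**Stability in the maximum norm.** Let $M_1,\dots,M_k$ be symmetric matrices with range $R_0$ and spectrum in $[\mu/2,L]$. The product of the matrices $I-M_i/L$ has spectral norm at most $(1-\mu/(2L))^k$. It has at most $\nu(kR_0)$ nonzero entries per row. By Cauchy–Schwarz, its absolute row sums are at most

$$c_k=\nu(kR_0)^{1/2}\big(1-\mu/(2L)\big)^k .$$

The sum $B=\sum_{k\ge0}c_k\ge1$ is polynomially bounded. The Neumann series also gives $\|M_i^{-1}\|_\infty\le B/L$. We require $5B^3\varepsilon\le\rho$.

**Motion of the curve.** Let $0\le\tau-t\le\varepsilon$, and suppose that $\vartheta(\tau)$ lies in the cube about $\vartheta(t)$. By (14) and (15), the gradients of $f(\cdot,t)$ at these two points differ by at most $3L\varepsilon$ in each component. Inverting the mean Hessian on the segment between them gives

$$\|\vartheta(\tau)-\vartheta(t)\|_\infty\le3B\varepsilon<\rho .$$

By continuity, the curve cannot leave the cube during this interval. The bound therefore holds for all such $\tau$.

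**Tracking.** Put $K=\lceil1/\varepsilon\rceil$ and $t_k=k/K$. Starting from $\theta^0$, iterate

$$\theta_{k+1}=\theta_k-\big(\nabla f(\theta_k,t_k)+\xi_k\big)/L,$$

where the sampling errors satisfy $\|\xi_k\|_\infty\le\varepsilon$. Let $x_k=\theta_k-\vartheta(t_k)$. While $\|x_k\|_\infty\le\rho$, we have

$$x_{k+1}=(I-M_k/L)x_k+E_k,\qquad \|E_k\|_\infty\le2\varepsilon+3B\varepsilon\le5B\varepsilon,$$

where $M_k$ is a mean Hessian in the cube. Expanding the recursion from $x_0=0$ gives $\|x_k\|_\infty\le5B^2\varepsilon\le\rho$ for all $k$, by induction.

The expectation of a local observable $A$ depends on polynomially many parameters. Each partial derivative is at most $2\|A\|$ in absolute value. The final state is therefore locally $\Gamma\varepsilon$-close to $\phi(1)$, for a polynomial $\Gamma$.

If $\psi(\vartheta(1))=\phi(1)$, further exact updates at $t=1$ have $E_k=0$. They stay in the cube, since $c_k\|x_K\|_\infty\le5B^3\varepsilon$. After $k$ such updates, (1) gives $s_1\le p\rho\,(1-\mu/(2L))^k$. Since $p\le nQ$, this proves the last claim of the proposition.

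**Number of shots.** Join two parameters if both lie in the backward light cone of some term $S$. This graph has polynomial degree, so it can be colored with polynomially many colors.

Shift all parameters of one color simultaneously by $\pm\pi/4$. Each term sees at most one shifted parameter. The parameter shift rule, applied term by term, thus gives all derivatives of that color from these two circuits. The terms themselves fall into $O(1)$ groups with disjoint supports, and each group is measured in a single execution.

Each derivative involves polynomially many terms. By Hoeffding's inequality and a union bound, a polynomial multiple of $\varepsilon^{-2}\log(2pK/\delta)$ executions per update ensures $\|\xi_k\|_\infty\le\varepsilon$ for all $k$, with probability at least $1-\delta$. Summing over the $K$ updates completes the proof. ∎
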